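\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\free}{\mathrm{free}}
\newcommand{\wid}{\mathsf{width}}
\newcommand{\rk}{\mathsf{rank}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{Optimally Rewriting Formulas with the Distributive Laws}
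\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{width} of a first-order formula is the largest number of free variables in any of its subformulas. Chen and Mengel showed how to minimize the width of a positive formula up to a set of standard rewriting rules, and asked what happens when the distributive laws are added. We give an algorithm that minimizes width up to the enlarged rule set, and also up to its extensions by idempotence and absorption. The running time is a tower of exponentials whose height, on sentences, is linear in the quantifier rank. This is optimal: the output can be that large, and for each $k\geq 2$ it is \textsc{Tower}-complete to decide whether width $k$ can be reached. No algorithm runs in time polynomial in the input and output size. Finally, on every self-join-free positive sentence, the algorithm attains the minimum width among all logically equivalent first-order sentences. This extends a recent theorem of Chen, Mogavero and Thompson from quantified conjunctive queries to full positive logic.
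\end{abstract}

\section{Introduction}

When a first-order formula is evaluated bottom-up on a finite structure, the exponent in the running time is its \emph{width}, the largest number of free variables in any subformula. One would therefore like to lower the width before evaluating. The minimum over all logically equivalent formulas is not computable, even in positive logic~\cite{BC14}. Chen and Mengel~\cite{CM26} obtained an algorithm by fixing a set $\A$ of textbook rules that regroup connectives and move, split, rename and remove quantifiers. Given a positive formula, it finds a formula of minimum width among those related to the input by $\A$.

The distributive laws are not in $\A$, although they can reduce the width by an arbitrary amount. Chen and Mengel left open whether their theorem extends to these laws, and whether the running time could then be polynomial in the sizes of the input and output. We settle both questions, and we compare the resulting width with the semantic optimum.
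\begin{itemize}
\item Width minimization up to $\A$ and distributivity is computable. It remains so when idempotence and absorption are added, that is, under all propositional laws for $\wedge$ and $\vee$ (Theorem~\ref{thm:main}). With all laws for negation as well, it becomes undecidable (Proposition~\ref{prop:neg}).
\item The problem is \textsc{Tower}-complete, already for width $2$ and binary relations. It remains non-elementary when time is measured in the input and output size together (Theorem~\ref{thm:lower}).
\item On self-join-free sentences, no further sound rule can help: $\A$ and distributivity reach the minimum width among all logically equivalent first-order sentences (Theorem~\ref{thm:sjf}).
\end{itemize}

Multiplying out and then running the algorithm of~\cite{CM26} is not optimal. The two distributive laws together can simulate absorption, and so can delete a wide subformula that is redundant (Example~\ref{ex:clique}). We must therefore determine which implications the rules derive. We prove a homomorphism theorem for these implications, valid for any number of quantifier alternations. It leads to a notion of core, and the minimum width is obtained from tree decompositions of nested cores.

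\paragraph*{Related work}
For conjunctive queries, homomorphisms and cores go back to~\cite{ChM77}, and their connection with width to~\cite{DKV02}. Bova and Chen~\cite{BC14,BC19} minimize width in existential positive logic, where Berkholz and Chen~\cite{BerC19} show that the increase in size is exponential. Chen~\cite{Che17} uses distributivity to define a width measure for first-order logic. The closest result since~\cite{CM26} is that of Chen, Mogavero and Thompson~\cite{CMT26}, who prove that $\A$ reaches the semantic optimum on self-join-free sentences without disjunction. Once both connectives occur, $\A$ no longer does so, as the closing example of~\cite{CM26} shows.

Several of our tools have known models. Section~\ref{sec:abs} adapts P\l{}onka's analysis of lattices without absorption~\cite{Plo67} to quantifiers. Section~\ref{sec:prime} uses a product in the style of Feferman and Vaught~\cite{FV59}. Our homomorphism theorem plays the role of Whitman's condition for free lattices~\cite{Whi41}, and its proof resembles semantic cut elimination~\cite{Oka02}. The lower bounds use formulas of the separated fragment, whose non-elementary behaviour was studied in~\cite{SVW16,Voi17}. Section~\ref{sec:sjf} uses one sort per variable, as in~\cite{CMT26}, and the parity construction of Cai, F\"urer and Immerman~\cite{CFI92}, applied to copies of a query glued along its free variables as in~\cite{GGR24}.

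\section{Preliminaries}

We work in relational first-order logic over nonempty universes. As in~\cite{CM26}, a \emph{pfo-formula} is built from atoms by binary $\wedge$ and $\vee$ and by quantifiers. Unless stated otherwise, a \emph{formula} is built in the same way, but may also contain the constants $\top$ and $\bot$. We identify formulas that differ only in the names of bound variables. The \emph{dual} of a notion or statement exchanges $\wedge,\exists,\top$ with $\vee,\forall,\bot$.

Let $\rk(F)$ be the quantifier rank of $F$, and put $\mu(F)=\rk(F)+|\free(F)|$. Passing to a subformula does not increase $\mu$. We write $G\sqsubseteq F$ if
\[
\free(G)\subseteq\free(F),\qquad \wid(G)\leq\wid(F),\qquad \rk(G)\leq\rk(F).
\]
The formulas $\sqsubseteq F$ are closed under $\wedge$ and $\vee$. Replacing a subformula $G$ of $F$ by a formula $\sqsubseteq G$ gives a formula $\sqsubseteq F$.

A \emph{conjunctive form} is built by $\wedge$ and $\exists$ from $\top$ and designated formulas $F_1,\dots,F_n$, its \emph{parts}. We take its own quantifiers to bind distinct fresh variables, forming a set $X$. We display it as $\exists X\bigwedge_iF_i$, although its width and rank refer to the formula as built. Its \emph{hypergraph} has as edges the sets $\free(F_i)$ and the set of free variables of the whole form.

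\begin{proposition}[{\cite[Theorem 8.2]{CM26}}]\label{prop:tw}
A conjunctive form with hypergraph $H$ has width at least $\tw(H)+1$. From a minimum width tree decomposition of $H$, one can compute in polynomial time a rearrangement by the rules $\A$ whose width is the maximum of $\tw(H)+1$ and the widths of the parts.
\end{proposition}

Let $\exp_0(n)=n$ and $\exp_{h+1}(n)=2^{\exp_h(n)}$. The class \textsc{Tower} consists of the problems decidable in time $\exp_{e(n)}(1)$ for an elementary function $e$. Hardness refers to elementary reductions~\cite{Sch16}.

\section{Rewriting rules}

As in~\cite{CM26}, the class $[\phi]_\R$ consists of the pfo-formulas reachable from $\phi$ by applying rules of $\R$ to subformulas, in either direction. The set $\A$ contains associativity and commutativity of both connectives, capture-free renaming of bound variables, and the following rules and their duals:
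\begin{align*}
\mathsf O:&\quad \exists x\exists yF\leftrightarrow\exists y\exists xF,&
\mathsf P:&\quad \exists x(F\wedge G)\leftrightarrow(\exists xF)\wedge G\quad\text{if }x\notin\free(G),\\
\mathsf S:&\quad \exists x(F\vee G)\leftrightarrow\exists xF\vee\exists xG,&
\mathsf M:&\quad \exists xG\leftrightarrow G\quad\text{if }x\notin\free(G).
\end{align*}
We study three larger sets. Each new rule is added together with its dual.
\begin{center}
\begin{tabular}{lll}
$\D$: & $\A$ and distributivity, & $F\wedge(G\vee H)\leftrightarrow(F\wedge G)\vee(F\wedge H)$;\\
$\I$: & $\D$ and idempotence, & $F\wedge F\leftrightarrow F$;\\
$\Lat$: & $\I$ and absorption, & $F\wedge(F\vee G)\leftrightarrow F$.
\end{tabular}
\end{center}
The question of Chen and Mengel concerns $\D$.

\begin{example}\label{ex:clique}
Let $K_n=\exists x_1\dots\exists x_n\bigwedge_{i<j}E(x_i,x_j)$. For $n\geq3$, the sentence $K_2\vee K_n$ is already multiplied out, and its minimum width under $\A$ is $n$. Nevertheless, Theorem~\ref{thm:abs} will show that $[K_2\vee K_n]_\D$ contains a sentence of width $2$.
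\end{example}

We write $F\equiv G$ if two formulas are related by $\A$ and the identities of bounded distributive lattices, and $F\leq G$ if $F\wedge G\equiv F$. \emph{These symbols always denote derivability, which is stronger than logical equivalence or implication.} Connectives and quantifiers are monotone for $\leq$, and $\leq$ is invariant under permutations of variables.

For a set $X$ of variables, let $F\up X$ arise from $F$ by replacing with $\top$ each atom that contains a free occurrence of a variable in $X$. Define $F\dn X$ in the same way with $\bot$. Then $F\dn X\leq F\leq F\up X$. Both operations turn rule applications into rule applications, so they are monotone. We use the following consequence throughout: if $F\leq G$, then
\[
F\up x\leq G\ \text{ when }x\notin\free(G),\qquad F\leq G\dn x\ \text{ when }x\notin\free(F).
\]
Replacing all atoms of a given relation symbol with $\top$ is monotone for the same reason. We may therefore restrict all formulas to the signature of the input.

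\section{Main theorem and roadmap}

We state our three results, then two intermediate theorems, and then derive the main theorem from the latter. Throughout, $\R$ is any of $\D,\I,\Lat$.

\begin{theorem}[Main theorem]\label{thm:main}
There is an algorithm that, given a pfo-formula $\phi$, computes a minimum width element of $[\phi]_\R$. It runs in time $\exp_{O(\mu(\phi)+1)}(|\phi|)$.
\end{theorem}

\begin{theorem}\label{thm:lower}\leavevmode
\begin{enumerate}
\item For each $k\geq2$, it is \textsc{Tower}-complete to decide whether $[\phi]_\R$ has an element of width at most $k$, even for sentences with only binary relations.
\item There are pfo-sentences $\alpha_n$ of size $2^{O(n)}$ and rank $O(n)$ such that $[\alpha_n]_\R$ has an element of width $2$, but every logically equivalent first-order sentence of width at most $2$ has size $\Omega(\exp_{n-1}(1))$.
\item No algorithm computes a minimum width element of $[\phi]_\R$ in time elementary in $|\phi|$ plus the size of a smallest such element.
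\end{enumerate}
\end{theorem}

A sentence is \emph{self-join-free} if it has no equality atoms and no relation symbol occurs twice. Its \emph{logical width} is the least width of a first-order sentence, with negation and equality allowed, that is equivalent to it on finite structures.

\begin{theorem}\label{thm:sjf}
For each self-join-free pfo-sentence $\phi$, the minimum width in $[\phi]_\R$ equals the logical width of $\phi$.
\end{theorem}

In particular, logical width is computable for all self-join-free first-order sentences: push negations to the atoms and replace each negated symbol by a fresh one.

The first intermediate theorem reduces all three rule sets to $\equiv$. Let $b(\phi)$ be the maximum of $|\free(\phi)|$ and the widths of the atoms of $\phi$.

\begin{theorem}\label{thm:abs}
Let $\phi$ be a pfo-formula and let $F\equiv\phi$. Eliminating the constants from $F$ gives an element of $[\phi]_\Lat$. From $\phi$ and $F$ one can also compute, in polynomial time, some $\psi\in[\phi]_\I$ of width at most $\max(\wid(F),b(\phi))$. If $\phi$ contains both connectives, then $\psi\in[\phi]_\D$.
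\end{theorem}

Call $F^*$ \emph{optimal for} $F$ if $F^*\equiv F$, and every $F'\equiv F$ satisfies $\wid(F^*)\leq\wid(F')$ and $\free(F^*)\subseteq\free(F')$.

\begin{theorem}\label{thm:opt}
A formula that is optimal for $\phi$ can be computed in time $\exp_{O(\mu(\phi)+1)}(|\phi|)$.
\end{theorem}

We prove Theorem~\ref{thm:abs} in Section~\ref{sec:abs}, and Theorem~\ref{thm:opt} in Sections~\ref{sec:prime}--\ref{sec:core}. Theorems~\ref{thm:lower} and~\ref{thm:sjf} are proved in Sections~\ref{sec:lower} and~\ref{sec:sjf}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\R=\D$ and that $\phi$ lacks one of the connectives. Then distributivity never applies in either direction, so $[\phi]_\D=[\phi]_\A$, and we use the algorithm of~\cite[Theorem 4.1]{CM26}. In every other case, compute an optimal formula by Theorem~\ref{thm:opt} and apply Theorem~\ref{thm:abs}. The result has minimum width, because all members of $[\phi]_\R$ are $\equiv\phi$ and the rules of $\I$ preserve $b(\phi)$.
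\end{proof}

\section{From distributivity to absorption}\label{sec:abs}

In this section we write $a+b$ and $ab$ for the disjunction and conjunction of pfo-formulas, and $=$ for derivability by the rules under discussion.

\begin{lemma}\label{lem:idem}
If $\phi$ and $\psi\in[\phi]_\I$ each contain both connectives, then $\psi\in[\phi]_\D$.
\end{lemma}

\begin{proof}
We calculate in $\D$. Call a formula \emph{mixed} if it equals one of the form $a+bc$. By distributivity, this notion is self-dual, and sums and products with a mixed argument are mixed. The law $a+bc=(a+b)(a+c)$ gives
\begin{equation}\label{eq:dist}
a+bc=a^2+ab+ac+bc,\qquad a^2+b=(a+b)^2 .
\end{equation}

We first show that mixed formulas are idempotent. Let $t=a+a'+bc$ and $w=aa'+aa'$. Apply the first identity to the summand $a+a'$, and then undo it for $a$ and $a'$ separately. This gives $t=t+w$. By the second identity,
\[
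t^2=(a+a')^2+bc=a^2+(a')^2+w+bc=(t+w)^4=t^4 .
\]
By~\eqref{eq:dist}, a mixed $s=a+bc$ equals $t^2$ for $t=a+(ab+ac)+bc$. Hence $s^2=s$, and dually $s+s=s$. Applying this to both $s$ and $s+a$, we get
\begin{equation}\label{eq:mixed}
s+a=s+a+a=s+a^2\qquad\text{for mixed }s.
\end{equation}
If $s$ is mixed and $a=\exists xs$, then $a=\exists x(s+s)=a+a=\exists x(s+a)=\exists x(s+a^2)=a+a^2$. So $\exists xs$ is mixed, and dually so is $\forall xs$. Passing to prenex form now shows that every formula containing both connectives is mixed.

Put $\hat a=a+a^2$. This formula is mixed. The operation is self-dual, since $\hat a=(a^2+a^2)+(a^2+a^2)=a^2+a^2=a(a+a)$. For mixed $s$ we have $\hat s=s$, and $s+a=s+\hat a$ by~\eqref{eq:mixed}. Therefore
\[
\widehat{a+b}=a+b+a^2+b=\hat a+b,\qquad \widehat{a+a}=\hat a+a=\hat a .
\]
For $b=\exists xa$ and the mixed formula $t=\exists x\hat a$, we have
\[
t=\exists x(\hat a+a)=t+b=t+\hat b,\qquad
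\hat b=\hat b+b=\exists x(\hat b+a)=\exists x(\hat b+\hat a)=\hat b+t,
\]
so $\hat b=t$. With the dual identities, this gives $\widehat{C[a]}=C[\hat a]$ for every context $C$. Thus an application of idempotence to a formula $\chi$ does not change $\hat\chi$ up to $\D$. We conclude that $\phi=\hat\phi=\hat\psi=\psi$.
\end{proof}

Put $a\circ b=a+ab$, with $\circ$ associating to the left. The \emph{trace} of an atom occurrence is the atom prefixed by all quantifications above it, taken up to renaming and the rules $\mathsf O,\mathsf M$.

\begin{lemma}\label{lem:circ}
The following are derivable in $\I$.
\begin{enumerate}
\item Every constant-free identity of distributive lattices with the same variables on both sides.
\item $C[a]\circ C[b]=C[a\circ b]$, for every context $C$.
\item $a\circ b=a\circ t_1\circ\dots\circ t_m$, where $t_1,\dots,t_m$ are the traces of $b$.
\end{enumerate}
\end{lemma}

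\begin{proof}
Item (1) is due to P\l{}onka~\cite{Plo67}; here is the argument. By~\eqref{eq:dist} and idempotence, $a+bc=a+bc+ab$. So to a sum of monomials we may add the product of any of its monomials with any of its variables. Each term thus equals the sum of all monomials in its variables that imply it.

For (2), the case of a connective is an instance of (1). Let $a'$ be $a$ with $x$ renamed to a fresh $x'$. By (1),
\[
\exists x(a\circ b)=\exists x'\exists x(a'+a+ab)=\exists x'\exists x(a'+a+a'b)=\exists xa\circ\exists xb .
\]
The case of $\forall$ is dual, since $a\circ b=a(a+b)$.

Item (3) follows by induction on $b$. For connectives use (1). For quantifiers, choose $x$ not free in $a$, and use (2) and $a\circ Qxb=Qx(a\circ b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abs}]
Take a derivation $\phi=F_0,\dots,F_n=F$, and eliminate the constants from each $F_i$. No $F_i$ collapses to a constant, because a pfo-formula is neither valid nor unsatisfiable when all symbols are uninterpreted. Each step becomes trivial, or an application of $\A$, or an instance of a constant-free lattice identity. This proves the first claim.

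For the second, before eliminating constants, replace with $\top$ each atom occurrence whose trace is not a trace of $\phi$. In a rule application, all copies of an atom occurrence have the same trace. So we again obtain a derivation $\phi=G_0,\dots,G_n$ of the kind just described. By Lemma~\ref{lem:circ}(1,2), we have $G_i\circ G_{i+1}=G_{i+1}\circ G_i$ in $\I$. All traces of the $G_i$ are traces of $\phi$, so Lemma~\ref{lem:circ}(1,3) gives
\[
G_i\circ\phi=G_i\circ G_{i+1}\circ\phi=G_{i+1}\circ G_i\circ\phi=G_{i+1}\circ\phi .
\]
Hence $\phi=\phi\circ\phi=G_n\circ(t_1+\dots+t_m)$, where the $t_j$ are the traces of $\phi$. Let $\psi$ be this last formula. It is computed from $\phi$ and $F$ alone, it has the required width, and it contains both connectives. Lemma~\ref{lem:idem} gives the final claim.
\end{proof}

\section{Prime formulas}\label{sec:prime}

The \emph{prime} formulas form the smallest class that contains $\top$ and the atoms, is closed under $\wedge$ and $\exists$, and contains
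\[
\nabla xR\;=\;\Big(\forall x\bigvee R\Big)\wedge\bigwedge_{r\in R}r\up x
\]
for each nonempty finite family $R$ of prime formulas. The class is closed under $\up$, which does not increase the height of a construction. Atoms and formulas $\nabla xR$ are called \emph{facts}. \emph{Coprime} formulas are defined dually.

\begin{lemma}\label{lem:nf}
Each formula $F$ is effectively $\equiv$ to a disjunction of prime formulas $\sqsubseteq F$. If $F$ begins with $\forall$, these can be taken to be facts.
\end{lemma}

\begin{proof}
We use induction on $F$. Since $\wedge$ and $\exists$ distribute over $\vee$, it suffices to prove
\begin{equation}\label{eq:split}
\forall x\bigvee R\;\equiv\bigvee_{\emptyset\neq S\subseteq R}\nabla xS .
\end{equation}
The direction $\geq$ is clear. For each $r\in R$, rule $\mathsf P$ gives $\forall x\bigvee R\leq r\up x\vee\forall x\bigvee(R\setminus\{r\})$. By distributivity, $\forall x\bigvee R\leq\nabla xR\vee\bigvee_r\forall x\bigvee(R\setminus\{r\})$. Now use induction on $|R|$.
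\end{proof}

For the time bounds, call a quantity \emph{moderate} if it is at most $\exp_{O(\mu(\phi)+1)}(|\phi|)$, where $\phi$ is the input. All formulas that we normalize or compare have $\mu\leq2\mu(\phi)$. Our algorithms delete repeated conjuncts, disjuncts and members of families. Each level of rank then adds a bounded number of exponentials to the number and size of the prime formulas. So there are only moderately many of them up to renaming, each of moderate size.

\begin{lemma}\label{lem:prime}
If $p$ is prime, then $p\not\leq\bot$, and $p\leq F\vee G$ implies $p\leq F$ or $p\leq G$. Dually, a coprime formula above a conjunction is above one of the conjuncts.
\end{lemma}

\begin{proof}
A prime formula holds when all atoms do, so $p\not\leq\bot$.

Consider the pairs $(P,P')$ of prime filters in the lattice of $\equiv$-classes. Let $F\times G$ be the set of pairs with $F\in P$ and $G\in P'$, and let $F+G$ be the set of pairs with $F\in P$ or $G\in P'$. By the prime filter theorem, $F\times G\subseteq F'+G'$ if and only if $F\leq F'$ or $G\leq G'$. Moreover,
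\begin{equation}\label{eq:rect}
\bigcup_{i\in I}F_i\times G_i=\bigcap_{J\subseteq I}\Big(\bigvee_{i\in J}F_i+\bigvee_{i\notin J}G_i\Big).
\end{equation}
So an inclusion $F\times G\subseteq\bigcup_iF_i\times G_i$ survives when we apply, in each coordinate, a map that preserves finite joins. The dual holds for finite meets. The sets~\eqref{eq:rect} form a lattice, on which the formulas
\[
\exists x(F\times G)=\exists xF\times\exists xG,\qquad
\forall x(F+G)=(\forall xF+G\up x)\cap(F\up x+\forall xG)
\]
therefore define operators $\exists x$ and $\forall x$ preserving finite unions and finite intersections, respectively.

Interpret each formula $F$ as a set $\sem F$ in this lattice, starting from $\sem\alpha=\alpha\times\alpha$ for atoms $\alpha$. The interpretation commutes with permutations of variables, and $\sem F$ can be written with formulas whose free variables lie in $\free(F)$. Hence renaming is respected. The rules $\mathsf O,\mathsf P,\mathsf M$ need only be checked on sets $F\times G$ for $\exists$, and on sets $F+G$ for $\forall$. There they follow from the same rules for formulas, since $\up x$ commutes with $\forall y$ and $\up y$. Thus $F\leq G$ implies $\sem F\subseteq\sem G$.

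Using $F\times\top=F+\bot$, induction gives $\sem F\subseteq F+\bot$. Symmetrically, $\sem F\subseteq\bot+F$. We next show that $p\times p\subseteq\sem p$ for prime $p$, by induction on the height of its construction. Only $p=\nabla xR$ needs an argument, and its conjuncts $r\up x$ are covered by induction. By induction and~\eqref{eq:rect}, the set $\sem{\forall x\bigvee R}$ contains the intersection, over $S\subseteq R$, of the sets
\[
\Big(\forall x\bigvee S\Big)+\bigvee_{r\in R\setminus S}r\up x
\]
and their mirror images. Each of these contains $p\times p$: use the first summand if $S=R$, and the second otherwise.

Finally, $p\leq F\vee G$ gives $p\times p\subseteq\sem F\cup\sem G\subseteq F+G$, so $p\leq F$ or $p\leq G$.
\end{proof}

\section{Homomorphisms}\label{sec:hom}

\subsection{Patterns}

A \emph{leaf} is an atom or a formula $\forall y\,m$ with $m$ coprime. Leaves are thus coprime. A \emph{pattern} is a conjunctive form whose parts are leaves and whose own quantifiers are not vacuous; we delete vacuous ones tacitly. The \emph{reducts} of a leaf $\ell$ are the formulas $\ell\dn x$ for $x\in\free(\ell)$ and, if $\ell=\forall y\,m$, the formula $m\dn y$. Each reduct is $\leq\ell$ and $\sqsubseteq\ell$, and has smaller $\mu$. A pattern $\pi$ is \emph{tight for} $p$ if $p\leq\pi$, and this fails whenever a leaf of $\pi$ is replaced by one of its reducts.

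\begin{lemma}\label{lem:pat}
From $F$ one can compute a finite set $\mathrm{Pat}(F)$ of patterns, each $\leq F$ and $\sqsubseteq F$, that contains a tight pattern for every prime $p\leq F$.
\end{lemma}

\begin{proof}
By induction, $F$ is $\equiv$ to a disjunction of patterns $\sqsubseteq F$; for $\forall yG$, use the dual of Lemma~\ref{lem:nf} and rule $\mathsf S$. Close this set of patterns under replacing a leaf by one of the patterns so obtained for one of its reducts. The new leaves have smaller $\mu$, so replacements nest to depth at most $\mu(F)$. The closure is thus finite, and of moderate size. If $p\leq F$, then by Lemma~\ref{lem:prime} some initial pattern is above $p$. By the same lemma, as long as the current pattern is not tight, some replacement stays above $p$.
\end{proof}

A \emph{homomorphism} between conjunctive forms, from $\exists X\bigwedge_iF_i$ to $\exists Y\bigwedge_jG_j$, is a map $h\colon X\to Y$ such that, for each $i$, the map $h$ is injective on $X\cap\free(F_i)$ and $G_j\leq h(F_i)$ for some $j$. Here $h(F_i)$ is $F_i$ renamed by $h$. We call such a $G_j$ a \emph{witness} for $F_i$.

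We also need partial maps $h$ from $X$ to $Y$. A \emph{section} of $h$ is a partial map $s$ from $Y$ to $X$ with $h(s(y))=y$ on its domain. For $G$ with no free variable in $X$, put
\[
G\langle s\rangle=s\big(G\up(Y\setminus\operatorname{dom}s)\big),\qquad G^h=\bigwedge_{s\text{ a section of }h}G\langle s\rangle .
\]

\begin{lemma}\label{lem:twin}\leavevmode
\begin{enumerate}
\item $\exists YG\leq\exists XG^h$.
\item If there is a homomorphism from $\chi$ to $\chi'$, then $\chi'\leq\chi$.
\item Let $h$ be a homomorphism from a pattern that is tight for $p$ to some $\chi\geq p$. Then a witness $G$ for a leaf $\ell$ is below no reduct of $h(\ell)$. In particular, $\free(h(\ell))\subseteq\free(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take each $x\in\operatorname{dom}h$ in turn, move $y=h(x)$ innermost, and apply $\exists yH\equiv\exists y\exists x(H\wedge H[x/y])$. This gives $\exists YG\equiv\exists X\exists Y\bigwedge_ss(G)$. Now weaken the body by $\up Y$. For (2), let $G=\bigwedge_jG_j$. The inverse of $h$ on $X\cap\free(F_i)$ is a section $s$ with $G\langle s\rangle\leq F_i$, so (1) applies. If (3) failed, $h$ would remain a homomorphism after replacing $\ell$ by a reduct. By (2), this contradicts tightness.
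\end{proof}

The \emph{saturation} $\sigma(p)$ of a prime formula is a conjunctive form whose parts are facts. The map $\sigma$ fixes $\top$ and atoms, commutes with $\wedge$ and $\exists$, and satisfies
\[
\sigma(\nabla xR)=\nabla xR\wedge\bigwedge_{r\in R}\sigma(r\up x),
\]
where the first conjunct is a single part. By induction, $\sigma(p)\equiv p$, $\sigma(p)\sqsubseteq p$ and $\sigma(p\up x)=\sigma(p)\up x$.

\begin{theorem}\label{thm:hom}
If a pattern $\pi$ is tight for a prime formula $p$, then there is a homomorphism from $\pi$ to $\sigma(p)$.
\end{theorem}

\subsection{A model of the rules}

To prove Theorem~\ref{thm:hom}, we build a model of the rules in which existential witnesses can come only from an explicit list. A \emph{state} is a pair $U=(Y,r)$, where $r$ is prime and $Y$ is a finite set of variables. We regard the variables of $Y$ as bound, and rename them apart when needed. Put
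\begin{gather*}
\epsilon U=\exists Yr,\qquad \nu U=r\up Y,\qquad [r]=(\emptyset,r),\\
U\wedge(Y',r')=(Y\cup Y',r\wedge r'),\qquad \exists xU=(Y\cup\{x\},r),\qquad U\up x=(Y,r\up x).
\end{gather*}
Both $\epsilon U$ and $\nu U$ are prime, and $\epsilon U\leq\nu U$. Write $(Y,r)\preceq(X,r')$ if $r^h\leq r'$ for some partial map $h$ from $X$ to $Y$.

This is a preorder, because sections compose and $r\langle s\rangle\langle s'\rangle=r\langle s'\circ s\rangle$. The state $U\wedge U'$ is a greatest lower bound of $U$ and $U'$, as one sees by taking unions of partial maps. The operations $\exists x$ and $\up x$ are monotone; for $\exists x$, extend $h$ by matching the two copies of $x$. The map $\epsilon$ is monotone by Lemma~\ref{lem:twin}(1), and $\nu$ is monotone because $r^h\up X\equiv r\up Y$. Finally, $U\preceq[\nu U]$ and $U\preceq U\up x$, and $U\preceq\exists xU\preceq U$ if $x$ is not free in $U$.

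Let $Z$ be a finite set of variables that are not free in $U$. A \emph{$Z$-cover} of $U$ is a finite set $\E$ of states such that
\[
\nu U\leq\forall Z\bigvee_{E\in\E}\epsilon E,\qquad\text{and}\qquad U\preceq E\up Z\ \text{ for all }E\in\E .
\]
Covers are nonempty, and $\{[\top]\}$ is always a cover. We define $U\Vdash F$ by induction on $F$. Constants and connectives have their usual meaning, and
\begin{itemize}
\item $U\Vdash\alpha$, for an atom $\alpha$, if $\nu U\leq\alpha$;
\item $U\Vdash\exists yF$ if $U\preceq\exists yE$ for some $E\Vdash F$;
\item $U\Vdash\forall yF$, with $y$ chosen not free in $U$, if $U$ has a $\{y\}$-cover $\E$ such that $U\wedge E\Vdash F$ for all $E\in\E$. We then say that the cover \emph{forces} $F$.
\end{itemize}
The definition commutes with permutations of variables, so the choice of $y$ is immaterial.

\begin{lemma}\label{lem:force}
Let $U\Vdash F$. Then \textup{(1)} $U'\Vdash F$ for all $U'\preceq U$; \textup{(2)} $U\up x\Vdash F$ for all $x\notin\free(F)$; and \textup{(3)} $\epsilon U\leq F$.
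\end{lemma}

\begin{proof}
Each item is proved by induction on $F$. For (1), the same witnessing states and covers work. For (2), apply $\up x$ to them. For (3), the only case that is not immediate is $\forall yF$, where $\epsilon U\leq\epsilon U\wedge\nu U\leq\forall y\bigvee_E\epsilon(U\wedge E)\leq\forall yF$.
\end{proof}

\begin{lemma}\label{lem:sound}
If $F\equiv G$, then $F$ and $G$ are forced by the same states.
\end{lemma}

\begin{proof}
It suffices to consider a rule applied at the root. The lattice identities are clear. Below, $y$ and $z$ are not free in $U$, and in the rules $\mathsf P,\mathsf M$ the variable $y$ is not free in $G$.

\emph{Rules for $\exists$.} Rule $\mathsf S$ is clear. Rule $\mathsf O$ holds because $U\Vdash\exists y\exists zF$ if and only if $U\preceq\exists y\exists zE$ for some $E\Vdash F$. For $\mathsf P$ and $\mathsf M$, suppose that $U\preceq\exists yE$. If $E\Vdash G$, then $U\preceq E\up y\Vdash G$. Conversely, if $U\Vdash G$, we may replace $E$ by $U\wedge E$, which forces $G$ and everything that $E$ forces.

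\emph{Rules $\mathsf S,\mathsf P,\mathsf M$ for $\forall$.} The pairwise conjunctions of the members of two covers form a cover, which gives $\mathsf S$. If $E$ belongs to a $\{y\}$-cover, then $U\preceq(U\wedge E)\up y$. So $U\wedge E\Vdash G$ if and only if $U\Vdash G$. This gives $\mathsf P$ and $\mathsf M$.

\emph{Rule $\mathsf O$ for $\forall$.} We show that $U\Vdash\forall y\forall zF$ if and only if some $\{y,z\}$-cover of $U$ forces $F$. This condition is symmetric in $y$ and $z$.

Let $\E$ be a $\{y\}$-cover that forces $\forall zF$. By Lemma~\ref{lem:force}(2), we may assume that $z$ is not free in its members. For $E\in\E$, let $\E_E$ be a $\{z\}$-cover of $U\wedge E$ that forces $F$. Then
\[
\nu U\leq\forall y\bigvee_{E\in\E}(\nu U\wedge\epsilon E),\qquad
\nu U\wedge\epsilon E\leq\epsilon E\wedge\nu(U\wedge E)\leq\forall z\bigvee_{E'\in\E_E}\epsilon(E\wedge E').
\]
Also $U\preceq(U\wedge E)\up y\preceq(E\wedge E')\up\{y,z\}$. So the states $E\wedge E'$ form a $\{y,z\}$-cover, and it forces $F$.

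Conversely, let $\E$ be a $\{y,z\}$-cover that forces $F$. For nonempty $S\subseteq\E$, put
\[
f_S=\nabla z\{\epsilon E\mid E\in S\},\qquad E_S=[f_S]\wedge\bigwedge_{E\in S}E\up z .
\]
Then $\epsilon E_S\equiv f_S$, and $S$ is a $\{z\}$-cover of $U\wedge E_S$ that forces $F$. Hence $U\wedge E_S\Vdash\forall zF$. By~\eqref{eq:split}, $\nu U\leq\forall y\bigvee_Sf_S$. By~\eqref{eq:split} again and Lemma~\ref{lem:prime}, there is a family $\mathcal S$ with $\nu U\leq\nabla y\{f_S\mid S\in\mathcal S\}$. For $S\in\mathcal S$ we then have $U\preceq[\nu U]\preceq[f_S]\up y$, and $U\preceq E\up\{y,z\}$ for all $E\in S$. Thus $U\preceq E_S\up y$. So $\{E_S\mid S\in\mathcal S\}$ is a $\{y\}$-cover of $U$ that forces $\forall zF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Regard $\sigma(p)$ as the state $(Y,r)$, where $r$ is the conjunction of its parts. We have $\sigma(p)\Vdash p$, by induction on the height of $p$. Indeed, for $p=\nabla xR$, the saturations of the members of $R$ form an $\{x\}$-cover that forces $\bigvee R$, and the remaining conjuncts and cases are immediate.

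Let $\pi=\exists X\bigwedge_i\ell_i$. By Lemma~\ref{lem:sound}, $\sigma(p)\Vdash\pi$. So $\sigma(p)\preceq\exists XU$ for a state $U$ that forces every $\ell_i$. Then $p\leq\exists X\,\epsilon U$ and $\epsilon U\leq\bigwedge_i\ell_i$. By tightness, $\epsilon U$ is below no reduct of any $\ell_i$.

We claim that $\nu U\leq\ell_i$. For an atom, this is the definition of $\Vdash$. For $\ell_i=\forall y\,m$, take a cover $\E$ that forces $m$. Then $\epsilon U\wedge\epsilon E\leq m$ for all $E\in\E$. We cannot have $\epsilon U\leq m$, as this would give $\epsilon U\leq m\dn y$. Since $m$ is coprime, $\epsilon E\leq m$ for all $E$. Hence $\nu U\leq\forall y\,m$.

Now $(Y,r)\preceq(X,\nu U)$, so there is a partial map $h$ with $r^h\leq\bigwedge_i\ell_i$. By Lemma~\ref{lem:twin}(1) and tightness, $r^h$ is below no reduct of any $\ell_i$. As $\ell_i$ is coprime, $f\langle s\rangle\leq\ell_i$ for some part $f$ of $\sigma(p)$ and some section $s$. Every $x\in\free(\ell_i)$ is free in $f\langle s\rangle$, since otherwise $r^h\leq\ell_i\dn x$. So $X\cap\free(\ell_i)$ lies in the range of $s$, where $h$ is defined and injective. Undoing the renaming $s$ gives $f\leq h(\ell_i)$. Each variable of $X$ occurs in a leaf, so $h$ is total.
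\end{proof}

\section{Cores and tree decompositions}\label{sec:core}

\begin{lemma}\label{lem:decide}
The relation $\leq$ is decidable, in moderate time on formulas of moderate size.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nf}, it suffices to test $p\leq F$ for prime $p$. By Lemmas~\ref{lem:pat} and~\ref{lem:twin} and Theorem~\ref{thm:hom}, this holds if and only if some member of $\mathrm{Pat}(F)$ has a homomorphism to $\sigma(p)$. Trying all maps leaves tests $f\leq\ell$, where $\ell$ is a leaf. Since $\ell$ is coprime, we handle these by the dual procedure, and we continue to alternate.

No rank increases in a step. If $\ell=\forall y\,m$, then all parts of the dual saturation of $\ell$ have smaller rank than $\ell$, and likewise on the other side. So within any two further steps, either the sum of the two ranks drops or we compare two atoms. Two atoms are related only if they are equal. The recursion thus has depth $O(\mu(\phi)+1)$ and moderate branching.
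\end{proof}

The next lemma finds a copy of a tight pattern inside any prime formula below it.

\begin{lemma}\label{lem:transfer}
Let $\pi=\exists X\bigwedge_{i=1}^n\ell_i$ be tight for a prime formula $p$, and let $h$ be a homomorphism from $\pi$ to $\sigma(p)$. Then there is a pattern $\pi'=\exists h(X)\bigwedge_{i=1}^n\ell_i'\sqsubseteq p$ that is tight for $p$ and satisfies
\[
\ell_i'\leq h(\ell_i),\qquad\free(\ell_i')=\free(h(\ell_i)),\qquad \ell_i'\sqsubseteq\text{some part of }\sigma(p).
\]
In particular, $\pi'\leq\pi$.
\end{lemma}

\begin{proof}
Fix a witness $f_i$ for each $\ell_i$. For a tuple $(G_1,\dots,G_n)$, form a conjunctive form from $\sigma(p)$ by replacing each part with the conjunction of those $G_i$ for which it is the chosen witness. Call the tuple \emph{admissible} if this form is $\geq p$, and $G_i\sqsubseteq f_i$ and $G_i\leq h(\ell_i)$ for all $i$. The tuple $(f_1,\dots,f_n)$ is admissible. Choose an admissible tuple that minimizes $\sum_i\mu(G_i)$.

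We make each $G_i$ a leaf, by replacements that preserve admissibility and do not increase $\mu$. By Lemmas~\ref{lem:nf} and~\ref{lem:prime}, we may assume that $G_i$ is prime. By Lemma~\ref{lem:twin}(3), the one-leaf pattern $h(\ell_i)$ is tight for $G_i$. So Theorem~\ref{thm:hom} gives a part $f\leq h(\ell_i)$ of $\sigma(G_i)$. If $Y$ is the set of variables bound by the form $\sigma(G_i)$, then $G_i\leq f\up Y\leq h(\ell_i)$. We may thus assume that $G_i$ is a fact.

Suppose that $G_i=\nabla xR$. By the dual of Lemma~\ref{lem:nf}, it is $\equiv$ to a conjunction of leaves $\forall x\,m$ and of the formulas $r\up x$. One of these is below $h(\ell_i)$, and by minimality it is not one of the $r\up x$. We replace $G_i$ by that leaf.

The resulting pattern $\pi'\sqsubseteq p$ is tight by minimality. We have $\free(h(\ell_i))\subseteq\free(G_i)$ by Lemma~\ref{lem:twin}(3). Any further free variable $x$ of $G_i$ could be removed by $\up x$, against minimality.
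\end{proof}

Let $\rho(p)$ be the largest rank of a part of $\sigma(p)$, or $0$ if there is none.

\begin{lemma}\label{lem:core}
For a prime formula $p$, one can compute in moderate time a tight pattern $\pi\equiv p$, called a \emph{core} of $p$, whose leaves have rank at most $\rho(p)$ and which has the following property. For every prime $p'\equiv p$, each homomorphism $h$ from $\pi$ to $\sigma(p')$ is injective, and each pattern $\pi'$ obtained from it as in Lemma~\ref{lem:transfer} satisfies $\ell_i'\equiv h(\ell_i)$ for all $i$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:pat} gives a tight pattern $\equiv p$. Let $n$ be its number of leaves. A \emph{candidate} is a tight pattern that is $\equiv p$ and $\sqsubseteq p$ and has $n$ leaves, each of rank at most $\rho(p)$. Candidates exist by Theorem~\ref{thm:hom} and Lemma~\ref{lem:transfer}. Let $d(\ell)$ count the $\equiv$-classes of formulas $G\leq\ell$ with $\rk(G)\leq\rho(p)$ and $\free(G)\subseteq\free(\ell)$. Choose a candidate $\pi=\exists X\bigwedge_i\ell_i$ that minimizes first $|X|$ and then $\sum_id(\ell_i)$. Exhaustive search with Lemma~\ref{lem:decide} finds it in moderate time.

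Given $h$ and $\pi'$, apply Theorem~\ref{thm:hom} and Lemma~\ref{lem:transfer} to $\pi'$ and $p$. This gives a map $h'$ and a candidate with leaves $\ell_i''\leq h'(\ell_i')\leq h'(h(\ell_i))$. By the minimality of $|X|$, both maps are injective. Hence $d(\ell_i'')\leq d(\ell_i)$, with equality only if $\ell_i''\equiv h'(h(\ell_i))$. The second minimality condition forces equality for all $i$. So $\ell_i'\equiv h(\ell_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
We first treat a prime formula $p$. Compute a core $\pi$, and replace each leaf by a formula that is optimal for it. An atom is optimal for itself, because applying $\up x$ for any of its variables turns it into $\top$. A leaf $\forall y\,m$ is coprime, so we treat it by the dual procedure, whose leaves have rank at most $\rk(m)$. The recursion therefore has depth at most $\rk(p)+1$. Finally, rearrange the conjunctive form by Proposition~\ref{prop:tw}, and call the result $p^*$.

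Let $F'\equiv p$. By Lemmas~\ref{lem:nf} and~\ref{lem:prime}, there is a prime $p'\sqsubseteq F'$ with $p'\equiv p$. Theorem~\ref{thm:hom} and Lemma~\ref{lem:core} give a pattern $\pi'\sqsubseteq F'$ that has, up to renaming bound variables, the same hypergraph $H$ as $\pi$ and leaves $\equiv$ to those of $\pi$. Hence $\tw(H)+1$ and the optimal widths of all leaves are at most $\wid(F')$. Also $\free(\pi)=\free(\pi')\subseteq\free(F')$. So $p^*$ is optimal for $p$.

For the input $\phi$, write $\phi\equiv\bigvee_ip_i$ by Lemma~\ref{lem:nf}, and delete disjuncts until they are pairwise incomparable. Let $F'\equiv\phi$, with prime disjuncts $p_j'\sqsubseteq F'$. By Lemma~\ref{lem:prime}, for each $i$ there are $j,l$ with $p_i\leq p_j'\leq p_l$. Then $l=i$ and $p_i\equiv p_j'$. It follows that $\bigvee_ip_i^*$ is optimal for $\phi$. There are moderately many recursive calls, each taking moderate time.
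\end{proof}

\section{Lower bounds}\label{sec:lower}

Let $V_0=\{\emptyset\}$, and let $V_{i+1}$ be the power set of $V_i$. We reduce from the following \textsc{Tower}-hard problem~\cite{Vor04,CHHM22}. The input is a number $n\geq1$ and a first-order sentence $\theta$ whose variables each range over one of $V_0,\dots,V_n$, and whose atoms assert membership between consecutive levels. The question is whether $\theta$ is true.

We use binary symbols $E_{i,b}$, for $1\leq i\leq n$ and $b\in\{0,1\}$, each in two copies $E^\exists_{i,b}$ and $E^\forall_{i,b}$. A \emph{polar} formula has variables $e,e',\dots$ that only $\exists$ may bind, and variables $u,u',\dots$ that only $\forall$ may bind. Its atoms are $E_{i,b}^\exists(e,e')$ and $E_{i,b}^\forall(u,u')$, with distinct arguments. We evaluate it on a pair $(\bA,\bB)$ of structures for the symbols $E_{i,b}$. The variables $e$ range over $\bA$, and the variables $u$ over $\bB$. The symbol $E^\exists_{i,b}$ denotes $E_{i,b}$ in $\bA$, and $E^\forall_{i,b}$ denotes its complement in $\bB$. An ordinary structure is a pair with a common universe.

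\begin{lemma}\label{lem:polar}
If a polar sentence $F$ implies a polar sentence $G$ on all pairs, then $F\leq G$.
\end{lemma}

\begin{proof}
Each polar formula is $\equiv$ to a lattice combination of $\{\exists,\wedge\}$-formulas in the variables $e$ and $\{\forall,\vee\}$-formulas in the variables $u$. Indeed, to process $\exists e$, take a disjunctive normal form of the body and apply $\mathsf S$ and $\mathsf P$; the case of $\forall u$ is dual.

So we may assume that $F=F_1\wedge F_2$ and $G=G_1\vee G_2$, where $F_1$ is a conjunctive query about $\bA$, the sentence $G_1$ is a disjunction of such queries, and $G_2,F_2$ are their duals about $\bB$. Since $\bA$ and $\bB$ vary independently, $F_1$ implies $G_1$ or $F_2$ implies $G_2$. Up to duality, assume the former. Evaluating $G_1$ on the canonical structure of $F_1$ maps one of its disjuncts to $F_1$, atom by atom. No atom repeats a variable, so this map is a homomorphism in our sense. Lemma~\ref{lem:twin}(2) gives $F_1\leq G_1$.
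\end{proof}

In any structure, define partial maps $v_i$ into $V_i$. Let $v_0(x)=\emptyset$ for all $x$. Let $S_{i,b}(x)$ be the set of the defined values $v_{i-1}(y)$ with $E_{i,b}(x,y)$. Put $v_i(x)=S_{i,1}(x)$, provided that $S_{i,0}(x)\cup S_{i,1}(x)=V_{i-1}$. A pair is \emph{$i$-standard} if, in both structures and for all $1\leq j\leq i$, the map $v_j$ is onto and $S_{j,0}(x)\cap S_{j,1}(x)=\emptyset$ for all $x$.

We construct polar formulas that are correct on $i$-standard pairs. The formulas $\mathrm{def}_i(e)$ and $\mathrm{undef}_i(u)$ say that $v_i$ is defined, respectively undefined. The formulas $\mathrm{eq}_i(e,u)$ and $\mathrm{neq}_i(e,u)$ compare two defined values. For $i=0$, all four are constants. Given them, we can quantify over $c\in V_i$ by $\exists e(\mathrm{def}_i(e)\wedge\cdots)$ and $\forall u(\mathrm{undef}_i(u)\vee\cdots)$. Adding a conjunct $\mathrm{eq}_i(e,u)$ or a disjunct $\mathrm{neq}_i(e,u)$ there passes from a representative of $c$ of one kind to one of the other kind. We can express
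\begin{align*}
v_i(u)\in S_{i+1,b}(e)&\quad\text{by}\quad\exists e'\big(E^\exists_{i+1,b}(e,e')\wedge\mathrm{def}_i(e')\wedge\mathrm{eq}_i(e',u)\big),\\
v_i(e)\notin S_{i+1,b}(u)&\quad\text{by}\quad\forall u'\big(E^\forall_{i+1,b}(u,u')\vee\mathrm{undef}_i(u')\vee\mathrm{neq}_i(e,u')\big).
\end{align*}
Writing $S_b$ for $S_{i+1,b}$, and letting $c,c'$ range over $V_i$, put
\begin{align*}
\mathrm{def}_{i+1}(e)&=\forall c\textstyle\bigvee_bc\in S_b(e),&
\mathrm{eq}_{i+1}(e,u)&=\forall c\textstyle\bigwedge_b\big(c\notin S_b(u)\vee c\in S_b(e)\big),\\
\mathrm{undef}_{i+1}(u)&=\exists c\textstyle\bigwedge_bc\notin S_b(u),&
\mathrm{neq}_{i+1}(e,u)&=\exists c\textstyle\bigvee_b\big(c\notin S_b(u)\wedge c\in S_b(e)\big).
\end{align*}
Let $\alpha_n$ be the conjunction, over $0\leq i<n$, of the following sentences, with constants eliminated:
\begin{gather*}
\forall u\forall c\big(c\notin S_0(u)\vee c\notin S_1(u)\big),\qquad \exists e\forall c\;c\in S_0(e),\\
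\forall u\forall c\exists e\Big(c\in S_1(e)\wedge\forall c'\big(c'=c\vee\textstyle\bigwedge_b(c'\notin S_b(u)\vee c'\in S_b(e))\big)\Big).
\end{gather*}
It has size $2^{O(n)}$ and rank $O(n)$, and it contains both connectives. Let $\alpha_n^*$ be its dual, with the two kinds of variables and symbols exchanged. Then $(\bA,\bB)$ falsifies $\alpha_n^*$ exactly when $(\bB,\bA)$ satisfies $\alpha_n$.

Every pair satisfying $\alpha_n\wedge\neg\alpha_n^*$ is $n$-standard, by induction on the level. The first sentence gives disjointness on both sides, and the second gives the value $\emptyset$. By the third, if $d$ is a value on one side, then $d\cup\{c\}$ is a value on the other. Let $\bV$ be the disjoint union of the $V_i$, where $E_{i,1}$ and $E_{i,0}$ relate each set in $V_i$ to its members and its non-members in $V_{i-1}$. Then $(\bV,\bV)$ satisfies $\alpha_n\wedge\neg\alpha_n^*$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
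In $\alpha_n$, each bound variable is the second argument of at most one atom, whose first argument is bound further out. The normalization in the proof of Lemma~\ref{lem:polar} copies atoms, but leaves each variable at most one such parent. So all its queries are forests. By Proposition~\ref{prop:tw} and its dual, $\alpha_n$ is $\equiv$ to a sentence of width $2$.

(1) Membership follows from Theorem~\ref{thm:main}. For hardness, put $\theta$ in negation normal form. Translate it into a polar sentence $\theta'$ that is correct on $n$-standard pairs, using $c\in S_1(e)$ for membership and $c\in S_0(e)$ for non-membership. With $K_{k+1}$ as in Example~\ref{ex:clique}, over a fresh symbol $E$, let $\phi$ be
\[
\alpha_n\wedge(\alpha_n^*\vee\theta'\vee K_{k+1}),
\]
with constants eliminated. If $\theta$ is true, then $\alpha_n\leq\alpha_n^*\vee\theta'$ by Lemma~\ref{lem:polar}. So $\phi\equiv\alpha_n$, and Theorem~\ref{thm:abs} gives an element of $[\phi]_\R$ of width $2$.

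Suppose that $\theta$ is false. Replace each element of $(\bV,\bV)$ by copies numbered $1,\dots,m$, and let $E$ relate elements with different numbers. The result satisfies $\phi$ for $m=k+1$, but not for $m=k$. Duplicator wins the $k$-pebble game on these two structures by preserving the underlying elements and the equalities between numbers. So no sentence of width at most $k$ is logically equivalent to $\phi$.

(2) The first claim follows from Theorem~\ref{thm:abs}. A width-$2$ equivalent of $\alpha_n$ of size $s$ gives a two-variable equivalent of $\alpha_n\wedge\neg\alpha_n^*$ of size $O(s)$. A satisfiable two-variable sentence of that size has a model with $2^{O(s)}$ elements~\cite{GKV97}. This model is $n$-standard, so it has at least $|V_n|=\exp_n(1)$ elements.

(3) Take $k=\wid(\alpha_n)$ in (1), and conjoin $\gamma=\exists x_1\dots\exists x_kR(x_1,\dots,x_k)$ to $\phi$, with $R$ fresh. If $\theta$ is false, the minimum width still exceeds $k$. If $\theta$ is true, Theorem~\ref{thm:abs} applied to $\alpha_n\wedge\gamma$ gives an element of width $k$ and polynomial size. This width is minimum, because fewer than $k$ variables cannot detect a tuple of $k$ distinct elements in $R$. Running the supposed algorithm with a time limit would therefore decide $\theta$ in elementary time.
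\end{proof}

The main theorem does not extend to all propositional laws with negation.

\begin{proposition}\label{prop:neg}
Extend $\A$ by the identities of Boolean algebras and the rule $\neg\exists xF\leftrightarrow\forall x\neg F$. It is undecidable whether a first-order sentence can be rewritten by these rules to width at most $3$.
\end{proposition}

\begin{proof}
We reduce from the problem of tiling the plane~\cite{Ber66}. Use a binary symbol for each tile, and a binary symbol $S$. Let the quantifier-free formula $\eta(x,y,z)$ say that $(x,y)$ carries a tile, that tiles on $(x,y)$ and $(x,z)$ match vertically if $S(y,z)$, and that tiles on $(x,z)$ and $(y,z)$ match horizontally if $S(x,y)$. Put $\theta=\forall x\exists yS(x,y)\wedge\forall x\forall y\forall z\,\eta$. A tiling gives a model of $\theta$ on $\mathbb Z$. Copying elements as above then shows that $\theta\wedge K_4$ needs width $4$.

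The extended rules derive $\exists yF\leq\exists y(F\wedge G)\vee\exists y\neg G$, and hence $\exists yF\wedge\forall yG\leq\exists y(F\wedge G)$. Introduce $x_0,\dots,x_N$ one at a time, and use this law to instantiate all available universal conjuncts at each new variable. We obtain
\[
\theta\leq\exists x_0\dots\exists x_N\Big(\bigwedge_{i<N}S(x_i,x_{i+1})\wedge\bigwedge_{i<j<l}\eta(x_i,x_j,x_l)\Big).
\]
If there is no tiling, then some finite square has none, so the body is propositionally unsatisfiable for large $N$. Then $\theta\wedge K_4$ rewrites to $\bot$.
\end{proof}

\section{Self-join-free sentences}\label{sec:sjf}

Fix a self-join-free pfo-sentence of logical width $k$. Using $\A$, we may assume that it is in prenex form, $\phi=Q_1x_1\dots Q_nx_n\,\tau$. Call a formula \emph{narrow} if it is $\equiv$ to one of width at most $k$. Our aim is to show that $\phi$ is narrow.

\subsection{Sorted structures and types}

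Let $L_n$ consist of the lattice combinations of the atoms of $\tau$. For $i<n$, let $L_i$ consist of the lattice combinations of formulas $Q_{i+1}x_{i+1}G$ with $G\in L_{i+1}$, and of members of $L_{i+1}$ in which $x_{i+1}$ is not free. Up to $\equiv$, each $L_i$ is a finite distributive lattice, and formulas of the first kind generate it. Lemma~\ref{lem:nf}, its dual, and the operations $\sigma,\up,\dn$ all stay within $L_i$.

A \emph{type} of level $i$ is a prime formula in $L_i$, up to $\equiv$. By Lemmas~\ref{lem:nf} and~\ref{lem:prime}, the types are exactly the join-irreducible elements of $L_i$. They thus correspond to the prime filters of $L_i$, and in that form the notion is self-dual.

A \emph{sorted structure} $\bA$ has disjoint, finite, nonempty sorts $A_1,\dots,A_n$. It gives each atom of $\tau$ a truth value under each assignment of its variables with $x_j$ in $A_j$. We regard it as an ordinary structure on the union of the sorts, as follows. If some variables of an atom have values in the wrong sort, the atom is false when the first such variable in the prefix is existential, and true when it is universal. By monotonicity, $Q_jx_j$ may then be restricted to $A_j$ in all formulas of the $L_i$.

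Write $\bA\sim\bB$ if Duplicator wins the $k$-pebble game with answers that respect sorts. Then $\phi$ has the same value in $\bA$ and $\bB$. Every atom of $\phi$ has at most $k$ variables. Otherwise, fix the other atoms to constants so that $\tau$ reduces to this atom; making it always true or always false gives $\sim$-related structures that $\phi$ distinguishes. Hence $b(\phi)\leq k$. This settles the case $k=0$, so assume $k\geq1$.

For $\bar a\in A_1\times\dots\times A_i$, let $\tp_\bA(\bar a)$ be the least formula of $L_i$ that holds at $\bar a$. It is a type. Checking generators shows that, according to $Q_{i+1}$,
\begin{equation}\label{eq:tp}
\tp(\bar a)\equiv\bigwedge_{a\in A_{i+1}}\exists x_{i+1}\,\tp(\bar a,a)
\qquad\text{or}\qquad
\tp(\bar a)\equiv\forall x_{i+1}\bigvee_{a\in A_{i+1}}\tp(\bar a,a).
\end{equation}

\paragraph*{Joining structures}
Let $\bA$ and $\bB$ share their first $i$ sorts. Their \emph{join} keeps these sorts. Its later existential sorts are disjoint unions, and its later universal sorts are products. An atom holds if its projection holds in $\bA$ or in $\bB$; a projection fails if the atom contains an existential value from the other structure. Then
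\begin{equation}\label{eq:join}
\tp(\bar a)\equiv\tp_\bA(\bar a)\wedge\tp_\bB(\bar a)\qquad\text{for }\bar a\in A_1\times\dots\times A_i.
\end{equation}
To see this, extend the claim to longer tuples. Read $\tp_\bA$ as the type of the projection, with arbitrary values for the set $Y$ of existential variables assigned in $\bB$, followed by $\up Y$; do likewise for $\tp_\bB$. Now use downward induction and~\eqref{eq:tp}. At a universal level, use distributivity and $\mathsf S$. At an existential level, the extra conjuncts $r\up x$ are absorbed by the conjuncts $\exists xr$.

\paragraph*{Realizing types}
A map $\Theta$ from $A_1\times\dots\times A_i$ to types of level $i$ is \emph{coherent} if, for each $l$, the type $\Theta(\bar a)\up x_l$ does not depend on $a_l$. Equivalently, whether $\Theta(\bar a)\leq F$ depends only on the values of the free variables of $F$. A \emph{box} is a nonempty product $B_1\times\dots\times B_i$ of subsets of the sorts. Choose a family of boxes labelled by types, such that each $\bar a$ lies in a box labelled $\Theta(\bar a)$. On a box labelled $p$, we require $\Theta\leq p$ if $Q_{i+1}=\exists$, and $\Theta\geq p$ if $Q_{i+1}=\forall$. Singleton boxes always qualify.

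\begin{lemma}\label{lem:extend}
Given a coherent $\Theta$ and such a family, there are a sort $A_{i+1}$ and a coherent map $\Theta'$ of level $i+1$ such that, for all $G\in L_{i+1}$,
\[
\Theta(\bar a)\leq Q_{i+1}x_{i+1}G\iff Q_{i+1}a\in A_{i+1}\colon\ \Theta'(\bar a,a)\leq G .
\]
Each new element $a$ is a pair of a labelled box $B$ and a type $r$, where the permitted $r$ depend only on the label. The value $\Theta'(\bar a,a)$ depends only on $r$, on $\{l\mid a_l\notin B_l\}$, and on which formulas not mentioning $x_{i+1}$ lie above $\Theta(\bar a)$.
\end{lemma}

\begin{proof}
The statement is self-dual, so let $Q_{i+1}=\exists$, and write $x=x_{i+1}$. For a type $p$, let $p^0$ arise by replacing with $\top$ all atoms that mention $x$, and deleting vacuous quantifiers. This replaces whole relation symbols, so it is monotone. Thus $p^0$ is the least formula above $p$ that does not mention $x$.

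For a box $B$ labelled $p$, permit all types $r$ of level $i+1$ with $p\leq\exists xr$. Put
\[
\Theta'(\bar a,(B,r))=\Theta(\bar a)^0\wedge r\up Y,\qquad\text{where }Y=\{x_l\mid a_l\notin B_l\}.
\]
Changing $\bar a$ on $Y$ moves it into $B$. So coherence gives $\Theta(\bar a)\leq p\up Y\leq\exists x(r\up Y)$. This proves the implication from right to left. It also gives $\Theta'(\bar a,a)\up x\equiv\Theta(\bar a)^0$, which is coherence in the new coordinate. Coherence in the old coordinates is inherited. Conversely, if $\Theta(\bar a)\leq\exists xG$, then $\Theta(\bar a)\leq\exists xr$ for a type $r\leq G$, by Lemma~\ref{lem:prime}. Take a box that contains $\bar a$ and is labelled $\Theta(\bar a)$.
\end{proof}

A coherent map of level $n$ defines truth values for the atoms. By iterating the lemma, every coherent map is therefore the type map of a sorted structure.

\subsection{Invariant formulas}

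For types of level $i$, write $p\rhd p'$ if there are $\bA\sim\bB$ such that
\[
Q_1a_1\dots Q_ia_i\colon\ \tp_\bA(\bar a)\leq p
\qquad\text{and}\qquad
\overline Q_1b_1\dots\overline Q_ib_i\colon\ p'\leq\tp_\bB(\bar b),
\]
where $\overline Q$ is the quantifier dual to $Q$. Call $H\in L_i$ \emph{invariant} if $p\leq H$ and $p\rhd p'$ imply $p'\leq H$. In terms of prime filters, this notion is self-dual. The sentence $\phi\in L_0$ is invariant.

If $p\rhd p'$, then $p\wedge r\rhd p'\wedge r$ for every type $r$. Indeed, join $\bA$ and $\bB$ with one structure of constant type $r$ whose atoms ignore the first $i$ sorts. Duplicator plays identically on the added factor, and~\eqref{eq:join} applies. If $Q_i=\exists$, then also $\exists x_ip\rhd\exists x_ip'$, by~\eqref{eq:tp}. Let $c(F)$ be the disjunction of the types reachable by zero or more $\rhd$-steps from types below $F$. This is the least invariant formula above $F$, and the two observations give
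\begin{equation}\label{eq:closure}
c(F)\wedge c(G)\leq c(F\wedge G),\qquad \exists x_i\,c(F)\leq c(\exists x_iF).
\end{equation}

A \emph{block} is a conjunctive form in $L_i$ whose parts are narrow facts. It is \emph{open} if it has free variables and the last of them in the prefix is existential. It is \emph{minimal} if the multiset of the $\mu$-values of its parts is minimal, in the multiset order, among the blocks in $L_i$ that are $\equiv$ to it. A block $\exists X\bigwedge_jf_j$ is \emph{connected} if every part meets $X$, and $X$ is a nonempty connected set in the primal graph of the parts.

\begin{lemma}\label{lem:blocks}
Each narrow $F\in L_i$ is $\equiv$ to a disjunction of blocks $\sqsubseteq F$.
\end{lemma}

\begin{proof}
By the proof of Theorem~\ref{thm:opt}, the maximal prime disjuncts $p$ of $F$ are narrow, and so are the leaves of their cores. Apply Lemma~\ref{lem:transfer} to $p$ and its core, admitting only tuples that give a formula in $L_i$. All replacements in that proof respect this restriction. We obtain a pattern in $L_i$ that is $\equiv p$, and its leaves are narrow by Lemma~\ref{lem:core}. By Lemma~\ref{lem:nf}, each leaf is a disjunction of facts. Keep only the maximal ones, which are narrow, and distribute.
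\end{proof}

The following lemma is proved in the next subsection.

\begin{lemma}\label{lem:cfi}
Let $\chi\in L_i$ be a minimal connected block that is neither narrow nor open. Then there is a block $\chi'\in L_i$ with $\chi\leq\chi'$, $\chi'\not\leq\chi$ and $\chi\rhd\chi'$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sjf}]
Call a formula of $L_i$ \emph{good} if it is $\equiv$ to a lattice combination of narrow formulas, open blocks and duals of open blocks, all in $L_i$.

We first show that, for each block $\chi\in L_i$, some good formula lies between $\chi$ and $c(\chi)$. We use downward induction in the finite lattice $L_i$. We may assume that $\chi$ is minimal. By $\A$, it splits into a conjunction of narrow facts and minimal connected blocks. By~\eqref{eq:closure}, it suffices to treat each conjunct. A narrow or open conjunct is good. For any other conjunct, apply the induction hypothesis to the block given by Lemma~\ref{lem:cfi}.

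We next show, by downward induction on $i$, that each invariant $H\in L_i$ is good. For $i=n$, this holds because the atoms are narrow. For $i<n$, assume up to duality that $Q_{i+1}=\exists$. Write $H$ as a lattice combination of formulas $\exists x_{i+1}G$. By~\eqref{eq:closure}, we may replace each $G$ by $c(G)$, which is good by induction. The dual of an open block has a universal last free variable, so $x_{i+1}$ is not free in it. Lemma~\ref{lem:blocks} and the rules $\mathsf S,\mathsf P$ therefore turn $H$ into a disjunction of formulas $F\wedge\chi$, with $F$ good and $\chi$ a block. By~\eqref{eq:closure}, $F\wedge c(\chi)\leq H$. So we may replace $\chi$ by the good formula from the previous paragraph.

There are no open blocks at level $0$. Hence $\phi$ is a lattice combination of narrow sentences, and is itself narrow. Since $b(\phi)\leq k$, Theorem~\ref{thm:abs} completes the proof, except when $\R=\D$ and $\phi$ lacks a connective. In that case $\phi$ is, up to duality, a self-join-free quantified conjunctive query. For these, $[\phi]_\A$ already contains a sentence of the logical width~\cite{CMT26}.
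\end{proof}

\subsection{A parity construction}

\begin{proof}[Proof of Lemma~\ref{lem:cfi}]
Let $\chi=\exists X\bigwedge_jf_j$ and $Z=\free(\chi)$. By Proposition~\ref{prop:tw}, the hypergraph of $\chi$ has treewidth at least $k$. For a part $f=\nabla xR$, put $f^0=\bigwedge_{r\in R}r\up x$. For an atom $f$, put $f^0=\top$. In both cases let
\[
f^-=f^0\wedge\bigwedge_{y\in\free(f)}f\up y\ \geq\ f .
\]
Each conjunct is prime and has smaller $\mu$ than $f$. Each is also narrow; for $f^0$, note that it arises, up to $\equiv$, by replacing relation symbols with $\top$. By Lemmas~\ref{lem:blocks} and~\ref{lem:prime}, $f^-$ is $\equiv$ to a block whose parts have smaller $\mu$ than $f$. By minimality, \emph{replacing any one part $f$ by $f^-$ makes $\chi$ strictly weaker.}

\emph{The graph.} Take $M$ copies of $\chi$ that share only the variables $Z$. Here $M=1$ if $Z=\emptyset$, and otherwise $M$ is odd and larger than $\binom{|Z|}{2}$. Their variables are the vertices of a multigraph $\Gamma$. For each part in each copy, and each pair of its free variables not both in $Z$, add a new \emph{bundle} of $k2^n$ parallel edges. Contracting spare copies of $X$ supplies the edges within $Z$. So $\Gamma$ is connected and has the primal graph of the hypergraph of $\chi$ as a minor. Thus $\tw(\Gamma)\geq k$.

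A \emph{value} of a vertex assigns a bit to each incident edge. Values for the free variables of a part are \emph{consistent} if they agree on all edges of that part.

\emph{Structures for the parts.} Consider a part $f$ in one copy. For each variable of $X\cup Z$ in whose scope it lies, use the values of that variable as the corresponding sort. Use singletons for the other sorts that precede the outer quantifier of $f$, or for all other sorts if $f$ is an atom. Let $\Theta$ be $f$ on consistent tuples and $f^-$ elsewhere. This map is coherent, since $f\up y\equiv f^-\up y$ for $y\in\free(f)$. If $f$ is an atom, $\Theta$ already defines a structure.

If $f=\nabla xR$, we realize $\Theta$ by Lemma~\ref{lem:extend}, choosing the boxes with care. The first step is universal. For it, use the full box labelled $f$, and the boxes labelled $f^-$ that prescribe opposite bits at the two ends of one edge of $f$. The types $f$ and $f^-$ lie below the same formulas not mentioning $x$. So for a new element $a$ with box $B$, the map $\Theta'$ is constant on $C\times\{a\}$ for each \emph{cell} $C$ of $B$, that is, each nonempty product of sets $B_l$ or their complements. These are the boxes for the next step. In each later step, use the boxes $(B'\cap C)\times\{a\}$, where $B'$ is a box of the previous step and $C$ is a cell of the box of $a$. The new map is again constant on them.

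Flipping the bits of any set of edges, at both ends, permutes these families of boxes. It thus extends to an automorphism of the structure. Each new element has a \emph{support} of at most $2^n$ edges of $f$, meaning that it is fixed by every flip avoiding these edges. This holds because the first boxes have supports of size at most one, and each step at most doubles the size.

\emph{The whole structure.} Assemble these structures along the syntax tree of each copy of $\chi$, taking a join at each conjunction, and then join the $M$ copies. Call the result $\bA^*$. Flips are automorphisms of $\bA^*$. Only universal sorts are multiplied in a join, and distinct parts have distinct bundles. So each element is either a value of a vertex, or has a support with at most $2^n$ edges in each bundle. Let $\bA^0$ be the substructure that retains only the values of even parity, together with all other elements. Define $\bA^v$ in the same way, but with odd parity at the vertex $v$.

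We claim that $\bA^0\sim\bA^v$. Since $\tw(\Gamma)\geq k$, a robber evades $k$ cops on $\Gamma$~\cite{ST93}. Flipping a path from $v$ to $w$ maps $\bA^v$ isomorphically onto $\bA^w$. Place cops on the vertices that have a pebbled value. Duplicator maintains that, after a flip of the second structure, $v$ is the robber's position and the pebbles lie on the same elements in both structures. When Spoiler moves a pebble, the robber runs along a path avoiding the other cops, to a safe vertex $w$. In each bundle on the way, choose an edge outside the supports of the other $k-1$ pebbled elements. Flipping these edges fixes those elements. The newly pebbled element, flipped if it is in the second structure, is not a value of $w$. So it lies in both $\bA^0$ and $\bA^w$, and Duplicator copies it. This proves the claim.

\emph{The types.} Let $\bar z$ be a tuple in the first $i$ sorts of $\bA^0$ or $\bA^v$. By~\eqref{eq:tp} and~\eqref{eq:join}, its type is a conjunction of $M$ \emph{expansions} of $\chi$, one for each copy. An expansion replaces each subform $\exists xG$ by a conjunction of duplicates of it, one for each retained value of $x$. It then replaces a part $f$ by $f^-$ wherever the values attached to its variables are inconsistent. Every expansion is $\geq\chi$. Call it \emph{solvable} if some choice of values for $X$ makes all parts consistent. A solvable expansion is $\equiv\chi$. Since $X$ is connected, an expansion is solvable exactly when the bits of $\bar z$ on the edges of its copy sum, modulo $2$, to the total parity prescribed on that copy of $X$.

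If $Z=\emptyset$, the only expansion is solvable in $\bA^0$, and unsolvable in $\bA^v$ for any $v$. Otherwise, let $v$ be the last variable of $Z$, which is universal because $\chi$ is not open. In $\bA^0$, the $M$ sums add up to $0$. As $M$ is odd, one of them is $0$, so $\tp(\bar z)\leq\chi$ for every $\bar z$. In $\bA^v$, whatever the earlier values are, some odd value of $v$ makes all $M$ sums equal to $1$. In either case, let $\chi'$ be the conjunction of all unsolvable expansions arising in $\bA^v$. Then $\chi\leq\chi'$ and $\chi\rhd\chi'$, and $\chi'$ is $\equiv$ to a block.

\emph{Strictness.} Suppose that $\chi'\leq\chi$. Let $\pi$ be a core of $\chi$. By Theorem~\ref{thm:hom}, it has a homomorphism $h$ to $\sigma(\chi')$; fix a witness for each leaf. Each part of $\sigma(\chi')$ is a duplicate of a part of $\sigma(\chi)$, possibly weakened by $\up y$. Let $g$ send each duplicated variable to its original. It is injective on the free variables of each part. So, by Lemma~\ref{lem:twin}(3), $g\circ h$ is a homomorphism from $\pi$ to $\sigma(\chi)$. By Lemma~\ref{lem:core}, $g\circ h$ is injective.

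For each part $f$ of $\chi$, some witness is an unweakened duplicate of $f$ whose duplicated variables all lie in the range of $h$. Otherwise, $g\circ h$ would remain a homomorphism after replacing the single part $f$ of $\sigma(\chi)$ by the parts $f\up y$. The resulting form is $\equiv$ to $\chi$ with $f^-$ in place of $f$. It would be $\leq\pi\equiv\chi$, although it is strictly weaker than $\chi$.

Hence each variable of $X$ has a duplicate in the range of $h$, and by injectivity it has exactly one. As $X$ is connected, these duplicates lie in a single expansion. The values attached to them are consistent on every part. So that expansion is solvable, a contradiction.
\end{proof}

\section{Conclusion}

Adding the distributive laws to the rules of Chen and Mengel keeps width minimization computable, and makes it \textsc{Tower}-complete. Tree decompositions keep their role, but they must be applied to cores. On self-join-free sentences, the enlarged rule set reaches the logical width.

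Two questions remain. Our lower bounds repeat relation symbols, so they do not determine the complexity of computing logical width for self-join-free sentences. Also, Section~\ref{sec:abs} depends on the interaction of the two distributive laws, and we do not know whether minimization is computable when only one of them is added to $\A$.

\begin{thebibliography}{CHHM22}
\small
\bibitem[Ber66]{Ber66} R.~Berger. The undecidability of the domino problem. \emph{Mem. Amer. Math. Soc.} 66, 1966.
\bibitem[BeC19]{BerC19} C.~Berkholz and H.~Chen. Compiling existential-positive queries to bounded-variable fragments. \emph{PODS}, 2019. See also arXiv:2611.26869.
\bibitem[BC14]{BC14} S.~Bova and H.~Chen. The complexity of width minimization for existential positive queries. \emph{ICDT}, 2014.
\bibitem[BC19]{BC19} S.~Bova and H.~Chen. How many variables are needed to express an existential positive query? \emph{Theory Comput. Syst.} 63, 2019.
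\bibitem[CFI92]{CFI92} J.-Y.~Cai, M.~F\"urer and N.~Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica} 12, 1992.
\bibitem[ChM77]{ChM77} A.~Chandra and P.~Merlin. Optimal implementation of conjunctive queries in relational data bases. \emph{STOC}, 1977.
\bibitem[Che17]{Che17} H.~Chen. The tractability frontier of graph-like first-order query sets. \emph{J. ACM} 64, 2017.
\bibitem[CM26]{CM26} H.~Chen and S.~Mengel. Optimally rewriting formulas and database queries: a confluence of term rewriting, structural decomposition, and complexity. \emph{Log. Methods Comput. Sci.} 22(2), 2026. arXiv:2411.10229.
\bibitem[CMT26]{CMT26} H.~Chen, F.~Mogavero and S.~M.~Thompson. Tight width minimisation of self-join-free quantified conjunctive queries. arXiv:2611.20845, 2026.
\bibitem[CHHM22]{CHHM22} D.~Chistikov, C.~Haase, Z.~Hadizadeh and A.~Mansutti. Higher-order quantified Boolean satisfiability. \emph{MFCS}, 2022.
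\bibitem[DKV02]{DKV02} V.~Dalmau, P.~Kolaitis and M.~Vardi. Constraint satisfaction, bounded treewidth, and finite-variable logics. \emph{CP}, 2002.
\bibitem[FV59]{FV59} S.~Feferman and R.~Vaught. The first order properties of products of algebraic systems. \emph{Fund. Math.} 47, 1959.
\bibitem[GGR24]{GGR24} A.~G\"obel, L.~A.~Goldberg and M.~Roth. The Weisfeiler--Leman dimension of conjunctive queries. \emph{PODS}, 2024.
\bibitem[GKV97]{GKV97} E.~Gr\"adel, P.~Kolaitis and M.~Vardi. On the decision problem for two-variable first-order logic. \emph{Bull. Symb. Log.} 3, 1997.
\bibitem[Oka02]{Oka02} M.~Okada. A uniform semantic proof for cut-elimination and completeness of various first and higher order logics. \emph{Theoret. Comput. Sci.} 281, 2002.
\bibitem[P\l{}o67]{Plo67} J.~P\l{}onka. On distributive quasi-lattices. \emph{Fund. Math.} 60, 1967.
\bibitem[Sch16]{Sch16} S.~Schmitz. Complexity hierarchies beyond elementary. \emph{ACM Trans. Comput. Theory} 8, 2016.
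\bibitem[ST93]{ST93} P.~Seymour and R.~Thomas. Graph searching and a min-max theorem for tree-width. \emph{J. Combin. Theory Ser. B} 58, 1993.
\bibitem[SVW16]{SVW16} T.~Sturm, M.~Voigt and C.~Weidenbach. Deciding first-order satisfiability when universal and existential variables are separated. \emph{LICS}, 2016.
\bibitem[Voi17]{Voi17} M.~Voigt. A fine-grained hierarchy of hard problems in the separated fragment. \emph{LICS}, 2017.
\bibitem[Vor04]{Vor04} S.~Vorobyov. The most nonelementary theory. \emph{Inform. and Comput.} 190, 2004.
\bibitem[Whi41]{Whi41} P.~Whitman. Free lattices. \emph{Ann. of Math.} 42, 1941.
\end{thebibliography}

\end{document}
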